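\documentclass{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\setenumerate[1]{label=\arabic*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uN}{\underline{N}}
\newcommand{\cG}[1]{\textup{(G$_{#1}$)}}
\newcommand{\cR}{\textup{(R)}}
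\newcommand{\cL}{\textup{(Lip)}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mattwo}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}

\title{Product spectral triples for families with varying domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We construct the product spectral triple of a family of spectral triples and a family of lapse operators, assuming neither a common domain nor differentiability.
In Riemannian signature it suffices to control the bounded transforms, and the graph norms of some order $\beta>\frac12$, at energies below the inverse of the time step.
It also suffices that the resolvent has a Lipschitz constant smaller than twice the lapse.
In both cases the resulting triple represents the Kasparov product.
The exponent $\frac12$ and the constant $2$ are optimal, and beyond the constant $2$ the construction can give a spectral triple in the wrong $K$-homology class.
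In Lorentzian signature we determine the optimal decay rate for the Lipschitz constants of the resolvents.
\end{abstract}

\section{Introduction}

The geometry of a foliated space can be described by the geometry of its leaves together with a lapse function.
Van den Dungen \cite{Dun18} carried this description over to noncommutative geometry \cite{Con94}.
To a family of spectral triples $\{(\A,{}_{\pi_t}\mH,D_t)\}_{t\in\R}$ and a family of lapse operators $\{N_t\}_{t\in\R}$ he associates the operators
\begin{align}
\label{eq:product}
\D_\pm = \mattwo{0}{\pm iN_\bullet^{-\frac12}\partial_tN_\bullet^{-\frac12}+iD_\bullet}{\pm iN_\bullet^{-\frac12}\partial_tN_\bullet^{-\frac12}-iD_\bullet}{0}
\end{align}
on $L^2(\R,\mH)^{\oplus2}$.
His main result \cite[Theorems 4.12 \& 4.13]{Dun18} is that they define spectral triples, which represent the Kasparov product of the family with $\mp i\partial_t$.
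He assumes that the $D_t$ have a common domain $W$ with uniformly equivalent graph norms, that $D_t\colon W\to\mH$ is weakly differentiable with uniformly bounded derivative, and that $N_t$ is differentiable and uniformly bounded above and below.

In index theory, where the lapse is trivial and the resolvents are compact, the differentiability assumed in \cite{RS95} has been replaced by norm-continuity in $\B(W,\mH)$ \cite{Rab04,AW11,Dun19}; see \cite{Dun24,BCDR26} for recent extensions of the theory.
The general constructions of the unbounded Kasparov product in \cite{KL13,LM19} need a relatively bounded commutator, and they give an operator on the intersection of the two domains.
For parabolic equations, varying domains are classical, under conditions such as those of Kato--Tanabe \cite{KT62} and Acquistapace--Terreni \cite{AT87} (see \cite{DLS05} for equations on the whole line).
These conditions concern sectorial operators, whereas a Dirac operator is unbounded in both directions.

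One would like \eqref{eq:product} to work for every family which defines a Kasparov module.
We will see that this is false, and we will prove the result under hypotheses whose exponent and constant cannot be improved.
The hypotheses are given in Section \ref{sec:families}.
Write $\Lambda_t=(1+D_t^2)^{\frac12}$ and $F_t=D_t\Lambda_t^{-1}$, and let $P_t(\mu)$ be the spectral projection of $\Lambda_t$ for $[1,\mu]$.
Locally in time, we ask that for some $\beta>\frac12$
\[
\sup_{|t-s|\le1/\mu}\big\|\min(\Lambda_t,\mu)^\beta\Lambda_s^{-\beta}\big\|=O(1)
\quad\text{and}\quad
\sup_{|t-s|\le1/\mu}\big\|P_t(\mu)(F_t-F_s)P_s(\mu)\big\|\to0
\qquad(\mu\to\infty).
\]
Alternatively, we ask that some resolvent $(D_t+i\lambda)^{-1}$ has Lipschitz constant $\kappa<2\inf N$.
The lapse only needs to be strongly continuous in $t$, and its uniform bounds are replaced by local bounds and a completeness condition.
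These hypotheses cover all norm-continuous families with a common domain.
They also cover Riesz-continuous families with uniformly equivalent graph norms, and \emph{every} family of operators with compact resolvents for which $t\mapsto(D_t+i)^{-1}$ is $C^1$ in norm.

In this generality $\Dom\partial_t\cap\Dom D_\bullet$ need not be dense.
In Section \ref{sec:operator} we therefore define $\D_\pm$ by a form, and we prove an elliptic estimate for it.
Our main result (Theorems \ref{thm:main} and \ref{thm:Kasparov}) is proved in Section \ref{sec:triples}: the operators $\D_\pm$ define spectral triples, and these represent the Kasparov product.
In the same section we show that the result is sharp.
For $\beta=\frac12$ the operator may fail to be densely defined.
For $\kappa=2N$ it may fail to have locally compact resolvent.
For every $\kappa>2N$ there is a family on the circle for which \eqref{eq:product} gives a spectral triple that does \emph{not} represent the Kasparov product.

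In Section \ref{sec:Lorentz} we turn to Lorentzian signature, where the threshold is different.
We obtain a Lorentz-type spectral triple if the Lipschitz constant of $(D_t+i\lambda)^{-1}$ is $O(\lambda^{-1})$, and we show that no slower rate suffices.

Some of our tools come from the theory of evolution equations.
Forms on $H^{\frac12}$ in time, tested against a Hilbert transform, go back to Kaplan \cite{Kap66} (see also \cite{AE16}).
Absorbing the derivative of a resolvent in a positivity estimate is a classical device \cite{Lio61,Bar71}.
Counterexamples built from rapid oscillations appear in \cite{CDS79,Fac17}.

We mention two limitations.
Our conditions are sufficient and sharp, but we do not characterise the individual families for which the conclusion holds.
Moreover, they are local in $t$ but, as in \cite{Dun18}, uniform over each leaf.

\section{Families of spectral triples}
\label{sec:families}

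\subsection{Continuous families}

Let $\mH$ be a separable Hilbert space, with inner product linear in the second variable, and let $\A$ be a dense $*$-subalgebra of a separable $C^*$-algebra $A$.
For self-adjoint operators $D_t$ we use $\Lambda_t$, $F_t$ and $P_t(\mu)$ as in the introduction, and we write $R_t(\lambda):=(D_t+i\lambda)^{-1}$.
With $\lambda_y:=(1+y^2)^{\frac12}$ we have the strongly convergent integral
\begin{align}
\label{eq:integral}
F_t=\frac1\pi\int_0^\infty\big(R_t(\lambda_y)+R_t(-\lambda_y)\big)\,dy .
\end{align}
If a bounded operator $B$ preserves $\Dom D_t$ and $[D_t,B]$ is bounded, then by interpolation
\begin{align}
\label{eq:interp}
\|\Lambda_t^\sigma B\Lambda_t^{-\sigma}\|\le\|B\|+\|[D_t,B]\|\qquad(0\le\sigma\le1).
\end{align}

\begin{defn}
\label{defn:continuous}
Let $X$ be a second countable locally compact Hausdorff space.
A family of spectral triples $\{(\A,{}_{\pi_x}\mH,D_x)\}_{x\in X}$ is \emph{continuous} if, for each $a\in\A$, the operators $R_x(\pm1)$ and $\pi_x(a)$ are strongly continuous, $\pi_x(a)R_x(\pm1)$ is norm-continuous, and $[D_x,\pi_x(a)]$ is locally bounded.
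\end{defn}

Local boundedness of the commutators is also used in \cite{Dun18} (in the proof of Proposition 4.6), and we count it among the hypotheses of that paper.
For a continuous family, $g(D_x)$ is strongly continuous for every bounded continuous function $g$.

\begin{lem}
\label{lem:class}
For a continuous family, $(C_0(X,\mH),F_\bullet)$ is a Kasparov $C_0(X,A)$-$C_0(X)$-module. We denote its class by $[D_\bullet]$.
\end{lem}
\begin{proof}
The operators $\pi_x(a)R_x(\lambda)$ and their adjoints are compact and norm-continuous in $x$.
Hence so are $\pi_x(a)(1-F_x^2)$ and $[R_x(\lambda),\pi_x(a)]$.
The latter has norm at most $\lambda^{-2}\|[D_x,\pi_x(a)]\|$, so by \eqref{eq:integral} the commutator $[F_x,\pi_x(a)]$ is compact and norm-continuous as well.
\end{proof}

\begin{defn}
\label{defn:lapse}
\emph{Foliation data} consist of a continuous family of odd spectral triples over $\R$, for which each $t\mapsto\pi_t(a)$ ($a\in\A$) is locally Lipschitz in norm, and a family of bounded positive invertible operators $N_t$ such that:
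\begin{enumerate}
\item $N_t$ is strongly continuous and commutes with $\pi_t(\A)$, and $N_t^{-1}$ is locally bounded;
\item $N_t^{\frac12}$ preserves $\Dom D_t$, and $[D_t,N_t^{\frac12}]$ is locally bounded;
\item (\emph{completeness}) the function $\uN(t):=\|N_t^{-1}\|^{-1}$ has infinite integral over both half-lines.
\end{enumerate}
\end{defn}

By \cite[Lemma 4.9]{Dun18}, $N_t^{-\frac12}$ also preserves $\Dom D_t$, so \eqref{eq:interp} applies to $N_t^{\pm\frac12}$ locally uniformly in $t$.

\subsection{Admissible families}

For a compact interval $I$ and $\mu\ge1$, we write $\sup_{I,\mu}$ for the supremum over all $s,t\in I$ with $|t-s|\le1/\mu$.

\begin{defn}
\label{defn:admissible}
We consider the following conditions on $I$, where $0<\beta\le1$.
\begin{description}
\item[\cG{\beta}] $\sup_{I,\mu}\|\min(\Lambda_t,\mu)^\beta\Lambda_s^{-\beta}\|$ is bounded for $\mu\ge1$.
\item[\cR] $\epsilon(\mu):=\sup_{I,\mu}\|P_t(\mu)(F_t-F_s)P_s(\mu)\|$ tends to zero as $\mu\to\infty$.
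\item[\cL] There are $\lambda\ge1$ and $\kappa<2\inf_I\uN$ such that $\|R_t(\lambda)-R_s(\lambda)\|\le\kappa|t-s|$ for $s,t\in I$.
\end{description}
The interval $I$ is \emph{good} if \cG{\beta} for some $\beta>\frac12$ and \cR{} both hold on $I$, or if \cL{} holds on $I$.
Foliation data are \emph{admissible} if every point of $\R$ is interior to a good interval.
\end{defn}

By the Heinz inequality, \cG{\beta} implies \cG{\beta'} for $\beta'<\beta$.
Condition \cL{} implies \cG{1}, because $\|\min(\Lambda_t,\mu)R_s(\lambda)\|\le1+\kappa$ for $|t-s|\le1/\mu$.
Since \cG{\beta} is only a restriction for large $\mu$, admissible data satisfy it on every compact interval, for some $\beta>\frac12$.
Finally, the identity
\[
R_t(\lambda')-R_s(\lambda')=\frac{D_t+i\lambda}{D_t+i\lambda'}\,\big(R_t(\lambda)-R_s(\lambda)\big)\,\frac{D_s+i\lambda}{D_s+i\lambda'}
\]
shows that \cL{} remains true when $\lambda$ is increased.

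\begin{prop}
\label{prop:examples}
The interval $I$ is good, whatever the lapse, in each of the following cases.
\begin{enumerate}
\item The $D_t$ have a common domain $W$, and $D_t\colon W\to\mH$ is norm-continuous.
\item The resolvent $R_t(1)$ is compact, and $C^1$ in norm.
\item An estimate of Acquistapace--Terreni type holds: there are $\alpha,\alpha'\ge0$ with $\alpha+\alpha'>1$ such that $\|(D_t+i)R_t(\mu)(R_t(1)-R_s(1))\|\le C|t-s|^\alpha\mu^{-\alpha'}$ for all $\mu\ge1$.
\item $F_t$ is norm-continuous and, for some $\beta\in(\frac12,1]$, either $\Lambda_t^\beta\Lambda_s^{-\beta}$ is uniformly bounded or $\Lambda_t^{-\beta}$ is H\"older continuous of order $\beta$ in norm.
\end{enumerate}
\end{prop}
\begin{proof}
Case 4) is immediate.
In the other cases we claim that
\[
\rho(\mu):=\sup\nolimits_{I,\mu}\big\|\min(\Lambda_t,\mu)\big(R_t(1)-R_s(1)\big)\big\|\to0 .
\]
In case 1) we have $\rho(\mu)\le\sup_{I,\mu}\|(D_t-D_s)R_s(1)\|$, and in case 3) we have $\rho(\mu)\le\sqrt2C\mu^{1-\alpha-\alpha'}$.
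In case 2), $\rho(\mu)$ is at most the supremum of $\|\min(\Lambda_t/\mu,1)\,\partial_sR_s(1)\|$ over $s,t\in I$.
As $\partial_sR_s(1)$ is compact, these functions are continuous and decrease to zero, so Dini's theorem applies.

Boundedness of $\rho$ gives \cG{1}.
For \cR{} we use an interpolation argument in the spirit of \cite[Proposition 2.2]{Les05}.
Let $|t-s|\le1/\mu$, write $P_t=P_t(\mu)$, and put $X:=D_tP_tP_s-P_tP_sD_s$. Then
\[
P_t\big(R_t(\lambda)-R_s(\lambda)\big)P_s=-R_t(\lambda)XR_s(\lambda).
\]
Taking $\lambda=1$ gives $\|X\Lambda_s^{-1}\|\le\rho(\mu)$, and exchanging $s$ and $t$ gives $\|\Lambda_t^{-1}X\|\le\rho(\mu)$.
Hence $\|\Lambda_t^{-\frac12}X\Lambda_s^{-\frac12}\|\le\rho(\mu)$.
Since $\int_0^\infty\|\Lambda_t^{\frac12}R_t(\pm\lambda_y)\xi\|^2dy=\frac\pi2\|\xi\|^2$, formula \eqref{eq:integral} and the Cauchy--Schwarz inequality yield $\epsilon(\mu)\le\rho(\mu)$.
\end{proof}

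\begin{remark}
The families of \cite[Definitions 4.4 \& 4.8]{Dun18} fall under case 1).
For an example with varying domains, let $D_t=-i\partial_x$ on $L^2([0,1])$ with boundary condition $\xi(1)=e^{i\phi(t)}\xi(0)$.
Then $D_t=e^{i\phi(t)x}(D+\phi(t))e^{-i\phi(t)x}$, where $D$ is the periodic operator.
So case 4) applies whenever $\phi$ is H\"older continuous of some order greater than $\frac12$.
\end{remark}

\section{The product operator}
\label{sec:operator}

\subsection{The form}

We write $L^2:=L^2(\R,\mH)$, and we denote by $D_\bullet$, $\Lambda$, $F$, $P(\mu)$, $R(\lambda)$ and $N$ the operators which act pointwise in $t$.
Put $\Theta:=(1-\partial_t^2)^{\frac12}$ and
\[
\V^\sigma:=\Dom\Theta^\sigma\cap\Dom\Lambda^\sigma,\qquad
\|u\|_\sigma^2:=\|\Theta^\sigma u\|^2+\|\Lambda^\sigma u\|^2,\qquad
\V:=\V^{\frac12}.
\]
The norm of a functional on $\V$ is denoted by $\|\cdot\|_*$.
A \emph{cutoff} is a compactly supported real Lipschitz function on $\R$; cutoffs preserve $\V^\sigma$ for $0\le\sigma\le1$.
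A subscript $c$ indicates compact support, and $u\in\V_\loc$ means that $\chi u\in\V$ for every cutoff $\chi$.

The form $\la v|\partial_tw\ra$ is local and bounded on $\Dom\Theta^{\frac12}$.
So for $v\in\V_c$ and $w\in\V_\loc$ we can define
\[
q_\pm(v,w):=\pm\la v|\partial_tw\ra+\big\la\Lambda^{\frac12}N^{\frac12}v\,\big|\,F\Lambda^{\frac12}N^{\frac12}w\big\ra .
\]
On pairs of such functions, $Q_\pm(v,w):=iq_\pm(v_1,w_2)-iq_\mp(v_2,w_1)$ is a Hermitian form.

\begin{defn}
\label{defn:product}
For $u,f\in(L^2)^{\oplus2}$, we write $\D_\pm u=f$ if $w:=N^{-\frac12}u$ lies in $\V_\loc^{\oplus2}$ and
\begin{align}
\label{eq:weak}
Q_\pm(v,w)=\la N^{\frac12}v|f\ra\qquad\text{for all }v\in\V_c^{\oplus2}.
\end{align}
\end{defn}

If $w\in(\V_c^1)^{\oplus2}$, then $\D_\pm u$ is given by \eqref{eq:product}.
Under the hypotheses of \cite{Dun18}, $\D_\pm$ extends the self-adjoint operator constructed there, so the two agree once we know that $\D_\pm$ is symmetric.
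We give all proofs for $\D:=\D_+$ and $Q:=Q_+$; for $\D_-$ one changes the sign of $\partial_t$.
We write $\Gamma:=1\oplus(-1)$, and $\mJ$ for the flip on $(L^2)^{\oplus2}$.

Let $I$ be a compact interval and $p\colon\R\to I$ a $1$-Lipschitz map.
The \emph{frozen data} $(D_{p(t)},N_{p(t)})$ satisfy on all of $\R$ each condition which holds on $I$, with the same constants.
In the rest of this section we work with frozen data.
Constants $c,C>0$ depend only on the original data on $I$, and \emph{not on $p$}.

\subsection{Smoothing}

In this subsection we assume only \cG{\beta}, and we fix $\frac12<\theta<\gamma<\beta<1$.
Put $m_\mu(x):=\min(1,x/\mu)$ and
\[
K_\mu(w):=\|m_\mu(\Theta)^\theta w\|+\|m_\mu(\Lambda)^\theta w\|\le2\min\big(\|w\|,\mu^{-\theta}\|w\|_\theta\big).
\]
We will often use the elementary inequality
\begin{align}
\label{eq:dyadic}
\sum_{k\ge0}2^{2k\sigma}m_{2^k}(x)^{2\sigma'}\le Cx^{2\sigma}\qquad(x\ge1,\ 0<\sigma<\sigma').
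\end{align}
Splitting $\xi$ by means of $P_s(\mu)$, we see from \cG{\beta} that
\begin{align}
\label{eq:transport}
\|m_\mu(\Lambda_t)^\sigma\xi\|\le C_1\|m_\mu(\Lambda_s)^\sigma\xi\|\qquad(|t-s|\le1/\mu,\ \sigma\in\{\theta,\beta\}).
\end{align}
Let $(\tau_hw)(t):=w(t+h)$ and $J_\mu:=\mu\int_0^{1/\mu}\tau_h\,dh$.
By \eqref{eq:transport} and the Fourier transform,
\begin{align}
\label{eq:J}
\|m_\mu(\Lambda)^\sigma J_\mu w\|\le C_1\|m_\mu(\Lambda)^\sigma w\|,\qquad
\mu^{-1}\|\Theta J_\mu w\|+\|J_\mu w-w\|\le5\|m_\mu(\Theta)w\| ,
\end{align}
and the same holds for $J_\mu^*$.

Averaging in $t$ destroys regularity with respect to $\Lambda$, and a spectral cutoff destroys regularity in $t$.
The next lemma obtains both kinds of regularity by alternating the two operations infinitely often.

\begin{lem}
\label{lem:smoothing}
For $w\in L^2$ and $\mu\ge1$ there is $v\in\V^\theta$ with $\|v-w\|+\mu^{-\theta}\|v\|_\theta\le CK_\mu(w)$.
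In particular, $\V^\theta$ is dense in $L^2$.
\end{lem}
\begin{proof}
Choose $L\ge2$ with $C_1L^{-\beta}\le L^{-\gamma}$, and put $\mu_n:=L^n\mu$.
Define
\[
w_0:=J_\mu w,\qquad w_{n+1}:=J_{\mu_{n+1}}P(\mu_n)w_n,\qquad
e_n:=\|m_{\mu_n}(\Lambda)^\beta w_n\|,\qquad d_n:=\mu_n^{-1}\|\Theta w_n\| .
\]
By \eqref{eq:J} we have $e_0+d_0+\|w_0-w\|\le CK_\mu(w)$.
On the range of $P(\mu_n)$ we have $m_{\mu_{n+1}}(\Lambda)=L^{-1}m_{\mu_n}(\Lambda)$, while $\|(1-P(\mu_n))w_n\|\le e_n$.
Hence \eqref{eq:J} gives
\[
e_{n+1}\le L^{-\gamma}e_n,\qquad d_{n+1}\le L^{-1}d_n+5e_n,\qquad\|w_{n+1}-w_n\|\le5d_n+e_n .
\]
As $\gamma<1$, the $w_n$ converge to some $v$, and $e_n+d_n+\|v-w_n\|\le CL^{-\gamma n}K_\mu(w)$.
For $X\in\{\Theta,\Lambda\}$ it follows that $\|1_{(\mu_n,\infty)}(X)v\|\le CL^{-\gamma n}K_\mu(w)$.
Since $\theta<\gamma$, we conclude that
\[
\|X^\theta v\|\le\mu^\theta\|m_\mu(X)^\theta v\|+\sum_{n\ge0}\mu_{n+1}^\theta\|1_{(\mu_n,\infty)}(X)v\|\le C\mu^\theta K_\mu(w).
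\]
Density follows because $K_\mu(w)\to0$ as $\mu\to\infty$.
\end{proof}

\begin{lem}
\label{lem:synthesis}
Let $X\in\{\Theta,\Lambda\}$ and $L\ge1$. Suppose that $\|z_k\|+(L2^k)^{-\theta}\|X^\theta z_k\|\le b_k$ for $k\ge0$, where $\sum2^kb_k^2<\infty$.
Then $\sum z_k$ converges in $\Dom X^{\frac12}$, and $\|X^{\frac12}\sum z_k\|^2\le CL\sum2^kb_k^2$.
\end{lem}
\begin{proof}
Since $1-\theta<\theta$, we have $\|X^{1-\theta}z_k\|\le(L2^k)^{1-\theta}b_k$. For $j\le k$ this gives
\begin{align}
\label{eq:offdiag}
|\la X^{\frac12}z_j|X^{\frac12}z_k\ra|\le\|X^\theta z_j\|\,\|X^{1-\theta}z_k\|\le L\,2^{-(k-j)(\theta-\frac12)}\,2^{\frac{j+k}2}b_jb_k .
\end{align}
Now sum over $j$ and $k$, using $\theta>\frac12$.
\end{proof}

Given $u\in\V$, apply Lemma \ref{lem:smoothing} with $\mu=2^k$ and take successive differences.
By \eqref{eq:dyadic} we obtain a decomposition $u=\sum_{k\ge0}u_k$ such that the numbers $b_k:=\|u_k\|+2^{-k\theta}\|u_k\|_\theta$ satisfy
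\begin{align}
\label{eq:decomp}
b_k\le C\|u\|,\qquad\sum_k2^kb_k^2\le C\|u\|_{\frac12}^2 .
\end{align}
By Lemma \ref{lem:synthesis} the series converges in $\V$. In particular, $\V^\theta$ is dense in $\V$.

\begin{lem}
\label{lem:time}
For $u\in\V$ we have $\|u\|_{\frac12}\le C\big(\|\partial_tu\|_*+\|\Lambda^{\frac12}u\|\big)$.
\end{lem}
\begin{proof}
For $\mu=2^k$ put $z_k:=(J_\mu-J_\mu^*)u$.
This is a Fourier multiplier with symbol $2i\mu\omega^{-1}(1-\cos(\omega/\mu))$, applied to $u$.
Thus $\la z_k|\partial_tu\ra=\int2\mu(1-\cos(\omega/\mu))\|\hat u(\omega)\|^2d\omega$, and therefore
\[
c\|\Theta^{\frac12}u\|^2\le\|u\|^2+\sum_{k\ge0}\la z_k|\partial_tu\ra .
\]
The symbol is bounded by $\min(|\omega|/\mu,4\mu/|\omega|)$, so $\|z_k\|+\mu^{-\theta}\|\Theta^\theta z_k\|\le C\|m_\mu(\Theta)^\theta u\|$.
Together with \eqref{eq:J}, this shows for any $L\ge1$ that
\[
K_{L\mu}(z_k)\le Cc_k,\qquad c_k:=L^{-\theta}\|m_\mu(\Theta)^\theta u\|+\|m_\mu(\Lambda)^\theta u\| .
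\]
Lemma \ref{lem:smoothing} at the scale $L\mu$ provides $v_k\in\V^\theta$ with
\[
\|v_k-z_k\|+(L\mu)^{-\theta}\|\Theta^\theta(v_k-z_k)\|\le Cc_k,\qquad
\|v_k\|+(L\mu)^{-\theta}\|v_k\|_\theta\le CK_\mu(u).
\]
We estimate $\sum v_k$ and $\sum(v_k-z_k)$ by Lemma \ref{lem:synthesis} and \eqref{eq:dyadic}, and find
\[
c\|\Theta^{\frac12}u\|^2\le\|u\|^2+CL^{\frac12}\|u\|_{\frac12}\|\partial_tu\|_*+C\big(L^{\frac12-\theta}\|\Theta^{\frac12}u\|+L^{\frac12}\|\Lambda^{\frac12}u\|\big)\|\Theta^{\frac12}u\| .
\]
The constants do not depend on $L$, so the statement follows by taking $L$ large.
\end{proof}

\subsection{The elliptic estimate}

To estimate $\|\Lambda^{\frac12}u\|$ we would like to test the equation against $Fu$.
This function need not lie in $\V$, so we construct a substitute.

\begin{lem}
\label{lem:sign}
Assume \cG{\beta} and \cR. For each $u\in\V$ there is $v\in\V$ with $\|v\|_{\frac12}\le C\|u\|_{\frac12}$ such that, for every $\delta>0$,
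\[
|\Re\la v|\partial_tu\ra|+\|\Lambda^{\frac12}(v-Fu)\|^2\le\delta\|u\|_{\frac12}^2+C_\delta\|u\|^2 .
\]
\end{lem}
\begin{proof}
We replace $\epsilon$ by a non-increasing majorant which is at most $2$ and tends to zero.
\begin{enumerate}
\item
Let $|t-s|\le1/\mu$, and write $G:=F_t-F_s$ and $P_t=P_t(\mu)$.
By \eqref{eq:transport} we have $\|(1-P_t)G\xi\|\le2C_1\|m_\mu(\Lambda_s)^\beta\xi\|$, and likewise with $s$ and $t$ exchanged.
From $G=P_tGP_s+(1-P_t)G+P_tG(1-P_s)$ we then obtain
\begin{align}
\label{eq:F}
|\la\eta|(F_t-F_s)\xi\ra|\le\epsilon(\mu)\|\eta\|\|\xi\|+C\|m_\mu(\Lambda_t)^\beta\eta\|\,\|m_\mu(\Lambda_s)^\beta\xi\| .
\end{align}

\item
Decompose $u=\sum u_k$ as in \eqref{eq:decomp}.
The symbol of $J_\mu$ has modulus at most $2\sin\frac12<1$ where $\Theta>2\mu$.
Hence \eqref{eq:J} and \eqref{eq:F} give
\[
\|1_{(2\mu,\infty)}(\Theta)Fu_k\|\le C\|(J_\mu-1)Fu_k\|\le C\big(\|m_\mu(\Theta)u_k\|+\|m_\mu(\Lambda)^\beta u_k\|+\epsilon(\mu)\|u_k\|\big).
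\]
For $\nu=2^{k+n}$ with $n\ge0$, it follows from \eqref{eq:dyadic} and $\theta<\beta$ that
\begin{align*}
\|\min(\Theta,\nu)^\theta Fu_k\|^2
&\le C2^{2k\theta}\|u_k\|^2+C\sum_{j=k}^{k+n}2^{2j\theta}\|1_{(2^{j+1},\infty)}(\Theta)Fu_k\|^2\\
&\le C\big(2^{2k\theta}+\nu^{2\theta}\epsilon(2^k)^2\big)b_k^2 .
\end{align*}
Since $F$ commutes with $\Lambda$, we obtain $K_\nu(Fu_k)\le C(2^{-n\theta}+\epsilon(2^k))b_k$.
Choose $n_k\to\infty$ such that $\zeta_k:=2^{-n_k\theta}\ge\frac12\epsilon(2^k)$.
Lemma \ref{lem:smoothing} at the scale $2^{k+n_k}$ provides $v_k$ with
\begin{align}
\label{eq:vk}
\|v_k-Fu_k\|\le C\zeta_kb_k,\qquad\|v_k\|_\theta\le C2^{k\theta}b_k .
\end{align}
By Lemma \ref{lem:synthesis}, $v:=\sum v_k$ lies in $\V$ and $\|v\|_{\frac12}\le C\|u\|_{\frac12}$.

\item
The quantity to be estimated is at most $\sum_{j,k}E_{jk}$, where
\[
E_{jk}:=\big|\la v_j|\partial_tu_k\ra+\la\partial_tu_j|v_k\ra\big|+\big|\la\Lambda^{\frac12}(v_j-Fu_j)|\Lambda^{\frac12}(v_k-Fu_k)\ra\big| .
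\]
We claim that $E_{jk}\le c_{jk}2^{\frac{j+k}2}b_jb_k$, for numbers $c_{jk}=c_{kj}$ independent of $u$ such that $c_{jk}\le C2^{-|j-k|(\theta-\frac12)}$ and $c_{k+d,k}\to0$ as $k\to\infty$ for each fixed $d$.
The first bound follows as in \eqref{eq:offdiag}.
For the second, interpolation in \eqref{eq:vk} gives $\|\Lambda^{\frac12}(v_k-Fu_k)\|\le C\zeta_k^{1-1/(2\theta)}2^{k/2}b_k$, which deals with the second term of $E_{jk}$.

For the first term, let $\mu=L2^k$ with $L\ge1$, and consider the skew-adjoint operator
\[
\nabla_\mu:=\tfrac\mu2(\tau_{1/\mu}-\tau_{-1/\mu}).
\]
Since $|\omega-\mu\sin(\omega/\mu)|\le C\mu^{1-2\theta}|\omega|^{2\theta}$, replacing $\partial_t$ by $\nabla_\mu$ costs at most $C\mu^{1-2\theta}2^{(j+k)\theta}b_jb_k$.
Replacing next $v_j,v_k$ by $Fu_j,Fu_k$ costs at most $C\mu(\zeta_j+\zeta_k)b_jb_k$.
What remains is $\la u_j|[F,\nabla_\mu]u_k\ra$, and by \eqref{eq:F} its modulus is at most $\mu\big(\epsilon(\mu)+C\mu^{-2\theta}2^{(j+k)\theta}\big)b_jb_k$.
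For $j=k+d$, the first term of $E_{jk}$ is therefore at most
\[
C_d\big(L^{1-2\theta}+L(\zeta_j+\zeta_k+\epsilon(2^k))\big)\,2^{\frac{j+k}2}b_jb_k .
\]
The claim follows by letting first $k\to\infty$ and then $L\to\infty$.

\item
By dominated convergence, $\sigma_k:=\sum_jc_{jk}$ tends to zero, and $\sum E_{jk}\le\sum_k\sigma_k2^kb_k^2$.
We conclude from \eqref{eq:decomp}, using its first bound for finitely many $k$ and its second bound for the others.
\qedhere
\end{enumerate}
\end{proof}

For frozen data, let $\D^\circ$ be defined as in Definition \ref{defn:product}, but with $w$ and $v$ both ranging over $\V^{\oplus2}$.

\begin{prop}
\label{prop:elliptic}
If $I$ is good, then $\D^\circ$ is self-adjoint, and
\[
\|N^{-\frac12}u\|_{\frac12}\le C\big(\|\D^\circ u\|+\|u\|\big)\qquad(u\in\Dom\D^\circ).
\]
Under \cL{} we have moreover $\Dom\D^\circ=N^{\frac12}(\V^1)^{\oplus2}$.
\end{prop}
\begin{proof}
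Since $\V$ is dense and $Q$ is Hermitian, $\D^\circ$ is single-valued and symmetric.

\emph{Suppose that \cG{\beta} and \cR{} hold.}
We have $\|\Lambda^{\frac12}[R(\lambda),N^{\frac12}]\|\le C|\lambda|^{-\frac32}$ for $|\lambda|\ge1$, so $\Lambda^{\frac12}[F,N^{\frac12}]$ is bounded by \eqref{eq:integral}.
Using $F^2\Lambda=\Lambda-\Lambda^{-1}$ and \eqref{eq:interp}, we find for $u\in\V$ that
\[
\Re\big\la\Lambda^{\frac12}N^{\frac12}Fu\,\big|\,F\Lambda^{\frac12}N^{\frac12}u\big\ra\ge c\|\Lambda^{\frac12}u\|^2-C\|u\|^2 .
\]
Write $M:=\|q_\pm(\cdot,u)\|_*$.
Evaluating $q_\pm(\cdot,u)$ on the function $v$ of Lemma \ref{lem:sign}, we obtain for every $\delta>0$
\[
\|\Lambda^{\frac12}u\|^2\le CM\|u\|_{\frac12}+\delta\|u\|_{\frac12}^2+C_\delta\|u\|^2 .
\]
On the other hand, Lemma \ref{lem:time} gives $\|u\|_{\frac12}\le C(M+\|\Lambda^{\frac12}u\|)$.
Choosing $\delta$ small, we conclude that $\|u\|_{\frac12}\le C(M+\|u\|)$. Hence
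\begin{align}
\label{eq:Garding}
\|w\|_{\frac12}\le C\big(\|Q(\cdot,w)\|_*+\|w\|\big)\qquad(w\in\V^{\oplus2}),
\end{align}
which implies the stated estimate.

Consider the bounded maps $B_\pm w:=Q(\cdot,w)\pm i\la\cdot|Nw\ra$ from $\V^{\oplus2}$ to its antidual.
Taking imaginary parts gives $c\|w\|^2\le\|B_\pm w\|_*\|w\|_{\frac12}$, so by \eqref{eq:Garding} both maps are bounded below.
They are adjoint to each other, and hence bijective.
Solving $B_\pm w=\la\cdot|N^{\frac12}f\ra$ shows that $\D^\circ\pm i$ are surjective, so $\D^\circ$ is self-adjoint.

\emph{Suppose that \cL{} holds.}
The self-adjoint operator
\[
Z:=\mattwo{-D_\bullet}{i\lambda}{-i\lambda}{D_\bullet}
\]
is invertible. With respect to the eigenspaces of $\mJ$, its inverse is off-diagonal with entries $-R(\pm\lambda)$.
So $Z^{-1}$ has norm at most $\lambda^{-1}$ and is $\kappa$-Lipschitz in $t$.
For the difference operator $\nabla_\mu$ used above, the real part of $\nabla_\mu Z^{-1}$ is $\frac12[\nabla_\mu,Z^{-1}]$, which has norm at most $\frac\kappa2$.
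Also $N^{\frac12}ZN^{\frac12}Z^{-1}=N+O(\lambda^{-1})$.
After increasing $\lambda$, the bounded operators
\[
\big(\nabla_\mu+N^{\frac12}ZN^{\frac12}\big)Z^{-1}
\]
therefore have real part at least $c>0$, for all $\mu$.
Given $f$, let $g_\mu$ be its preimage under this operator, so that $\|g_\mu\|\le c^{-1}\|f\|$, and let $g$ be a weak limit point as $\mu\to\infty$.
Then $w:=Z^{-1}g$ solves $\partial_tw+N^{\frac12}ZN^{\frac12}w=f$ in the sense of distributions.
Thus $w\in(\V^1)^{\oplus2}$ and $\|w\|_1\le C\|f\|$.

On $N^{\frac12}(\V^1)^{\oplus2}$ we have
\[
\D^\circ+\lambda\Gamma=i\mJ N^{-\frac12}\big(\partial_t+N^{\frac12}ZN^{\frac12}\big)N^{-\frac12}.
\]
So the restriction of $\D^\circ+\lambda\Gamma$ to this subspace is symmetric and surjective.
It is therefore self-adjoint and injective, and it coincides with its symmetric extension $\D^\circ+\lambda\Gamma$.
The estimate follows from the bound on $\|w\|_1$.
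\end{proof}

\section{Product spectral triples}
\label{sec:triples}

\subsection{The main theorem}

We return to general foliation data.
An element $b=a\otimes f\in\A\odot C_c^\infty(\R)$ acts on $L^2$ by $(\pi(b)u)(t)=f(t)\pi_t(a)u(t)$.
For $r\in[0,1]$ we also consider the \emph{slowed data} $(\pi_{rt},D_{rt},N_{rt})$, whose associated objects carry an index $r$.
They are again foliation data, and they are admissible if the original data are.

\begin{lem}
\label{lem:compact}
Let $r_n\to r$, and suppose that $w_n\to w$ weakly in $L^2$, with $w_n$ bounded in the norm $\|\cdot\|_{\frac12}$ of the data with index $r_n$.
Then $\pi^{r_n}(b)w_n\to\pi^r(b)w$ in norm.
\end{lem}
\begin{proof}
Fix $\mu\ge1$ and put $B_n(t):=i\mu f(t)\pi_{r_nt}(a)R_{r_nt}(\mu)$.
Then $\|\pi^{r_n}(b)w_n-B_nw_n\|\le C\mu^{-\frac12}$, uniformly in $n$.
The $B_n$ converge uniformly to a compactly supported, norm-continuous function $B$ with values in the compact operators.
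The operator $B\Theta^{-\frac12}$ is compact, so $B_nw_n$ converges in norm.
As $\mu$ is arbitrary, $\pi^{r_n}(b)w_n$ is a Cauchy sequence. Its weak limit is $\pi^r(b)w$.
\end{proof}

\begin{thm}
\label{thm:main}
For admissible foliation data, the operators $\D_\pm$ are self-adjoint, and
\[
\big(\A\odot C_c^\infty(\R),\,L^2(\R,\mH)^{\oplus2},\,\D_\pm\big)
\]
are even spectral triples with grading $\Gamma$.
\end{thm}
\begin{proof}
\begin{enumerate}
\item
Lemma \ref{lem:smoothing} and a partition of unity show that $\V_c$ is dense, so $\D$ is single-valued.
By the product rule, every cutoff $\chi$ preserves $\Dom\D$, and
\[
[\D,\chi]=i\mJ\chi'N^{-1}.
\]
The same holds for the operators $\D^\circ$. In particular, none of these operators enlarges supports.

Let $I$ be good, and let $\D^I$ be the operator $\D^\circ$ for the nearest-point map $p\colon\R\to I$.
A function supported in the interior of $I$ lies in $\Dom\D$ if and only if it lies in $\Dom\D^I$, and the two images then agree.
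By Proposition \ref{prop:elliptic} and a partition of unity, we have for every cutoff $\chi$
\begin{align}
\label{eq:local}
\|\chi N^{-\frac12}u\|_{\frac12}\le C_\chi\big(\|\D u\|+\|u\|\big)\qquad(u\in\Dom\D).
\end{align}

\item
Let $\D_c$ be the restriction of $\D$ to compactly supported functions.
It is densely defined by the first step, and $\D\subset\D_c^*$ because $Q$ is Hermitian.
Conversely, let $u\in\Dom\D_c^*$, and let $\chi$ be supported in the interior of a good interval $I$.
For $u'\in\Dom\D^I$ we have $\la\D^Iu'|\chi u\ra=\la\D_c\chi u'-[\D,\chi]u'|u\ra$, which is bounded by a multiple of $\|u'\|$.
As $\D^I$ is self-adjoint, $\chi u$ lies in $\Dom\D^I$, and hence in $\Dom\D_c$.
By a partition of unity this holds for all cutoffs, and
\[
\D_c\chi u=\chi\D_c^*u+i\mJ\chi'N^{-1}u .
\]
Taking $\chi=1$ near the support of a given test function shows that $u\in\Dom\D$. Thus $\D=\D_c^*$.

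Now choose $\phi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\chi_n(t):=\phi\big(\frac1n\int_0^t\uN(s)\,ds\big)$.
By completeness these are cutoffs, and $\|\chi_n'N^{-1}\|\le C/n$.
Hence $\chi_nu\to u$ in the graph norm, so $\D_c^*=\overline{\D_c}$ and $\D$ is self-adjoint.

\item
The operator $\pi(b)$ is Lipschitz in $t$ and commutes with $N$.
By \eqref{eq:interp}, both $\pi(b)$ and its adjoint map $\V_\loc$ into $\V_c$.
It follows from \eqref{eq:weak} that $\pi(b)$ preserves $\Dom\D$, and that $[\D,\pi(b)]$ is off-diagonal with the bounded entries
\[
iN^{-\frac12}[\partial_t,\pi(b)]N^{-\frac12}\pm i[D_\bullet,\pi(b)] .
\]
If $\chi=1$ on $\supp f$, then $\pi(b)u=N^{\frac12}\pi(b)\chi N^{-\frac12}u$.
So \eqref{eq:local} and Lemma \ref{lem:compact} (with $r_n=1$) show that $\pi(b)(\D\pm i)^{-1}$ is compact.
Finally, $\D$ anticommutes with $\Gamma$ by construction.
\qedhere
\end{enumerate}
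\end{proof}

\begin{thm}
\label{thm:Kasparov}
For admissible foliation data, the spectral triples of Theorem \ref{thm:main} represent the Kasparov products
\[
[\D_\pm]=[D_\bullet]\otimes_{C_0(\R)}[\mp i\partial_t]\in KK(C_0(\R,A),\C).
\]
\end{thm}
\begin{proof}
For data which are constant in $t$, this is \cite[Theorem 4.13]{Dun18}.
We reduce to that case by slowing down time.
The family $(\pi_{rt},D_{rt})$ is continuous over $[0,1]\times\R$, so $[D_\bullet^1]=[D_\bullet^0]$ by Lemma \ref{lem:class}.
By the same lemma, it remains to prove that the spectral triples defined by $(\pi^r,\D^r)$ form a continuous family over $[0,1]$.
The representations are strongly continuous in $r$, and the commutators are bounded uniformly in $r$.
\begin{enumerate}
\item
The estimate \eqref{eq:local} holds for $\D^r$ with $C_\chi$ independent of $r$.
Indeed, the compact set $[0,1]\cdot\supp\chi$ is covered by the interiors of finitely many good intervals.
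After splitting $\chi$ into pieces with small support, each set $r\cdot\supp\chi$ lies in one of these interiors.
We then apply Proposition \ref{prop:elliptic}, whose constant does not depend on $p$.

\item
Let $r_n\to r$. We use a subscript $n$ for objects with index $r_n$, and no index for those with index $r$.
Let $f_n\to f$ weakly, and put $u_n:=(\D_n\pm i)^{-1}f_n$.
We claim that $u_n\to(\D\pm i)^{-1}f$ weakly.

Passing to a subsequence, we may assume that $u_n\to u$ weakly. Put $w_n:=N_n^{-\frac12}u_n$ and $w:=N^{-\frac12}u$.
For each cutoff $\chi$, the sequences $\Theta^{\frac12}\chi w_n$ and $\Lambda_n^{\frac12}\chi u_n$ are bounded by the first step.
The operators $\Lambda_n^{-\frac12}$, $F_n$ and $\chi N_n^{\pm\frac12}$ converge strongly.
Hence $w\in\V_\loc^{\oplus2}$, and the two sequences converge weakly to $\Theta^{\frac12}\chi w$ and $\Lambda^{\frac12}\chi u$.

\item
To pass to the limit in \eqref{eq:weak} we need test functions.
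Fix a cutoff $\chi$, and freeze the original data outside a compact interval whose interior contains $[0,1]\cdot\supp\chi$.
Condition \cG{\beta} holds on this interval for some $\beta>\frac12$, so Lemma \ref{lem:smoothing} applies uniformly in $n$.
Let $v\in(\V^\theta)^{\oplus2}$.
For fixed $\mu$, strong convergence gives $K_{\mu,n}(v)\to K_\mu(v)\le2\mu^{-\theta}\|v\|_\theta$.
Applying Lemma \ref{lem:smoothing} at scales $\mu_n$ which tend to infinity slowly enough, we find $v_n\to v$ in $L^2$ such that $\Theta^\theta v_n$ and $\Lambda_n^\theta v_n$ are bounded.

By interpolation, $\Theta^{\frac12}\chi v_n\to\Theta^{\frac12}\chi v$ in norm.
For $y_n:=N_n^{\frac12}\chi v_n$ we have, uniformly in $n$,
\[
\Lambda_n^{\frac12}y_n=\min(\Lambda_n,M)^{\frac12}y_n+O(M^{\frac12-\theta})\qquad(M\to\infty),
\]
so also $\Lambda_n^{\frac12}y_n\to\Lambda^{\frac12}N^{\frac12}\chi v$ in norm.
We can now pass to the limit in $Q_n(\chi v_n,w_n)=\la y_n|f_n\mp iu_n\ra$, and obtain
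\[
Q(\chi v,w)=\la N^{\frac12}\chi v|f\mp iu\ra .
\]
Since $\V^\theta$ is dense in $\V$ and $\chi$ is arbitrary, $(\D\pm i)u=f$. This proves the claim.

\item
The claim holds for both signs and all weakly convergent $f_n$, so by duality $(\D_n\pm i)^{-1}\to(\D\pm i)^{-1}$ strongly.
By the first step and Lemma \ref{lem:compact}, we also have $\pi^{r_n}(b)u_n\to\pi^r(b)u$ in norm, again for all weakly convergent $f_n$.
As $\pi^r(b)(\D\pm i)^{-1}$ is compact, this means that $\pi^{r_n}(b)(\D_n\pm i)^{-1}$ converges to it in operator norm.
\qedhere
\end{enumerate}
\end{proof}

\subsection{Sharpness}

Completeness of the lapse cannot be omitted.
For $\mH=\C$ and $D_t=0$, the substitution $d\rho=N_t\,dt$ turns $\D$ into the maximal realisation of $i\mJ\partial_\rho$ on an interval, which is symmetric only if this interval is $\R$.
We now show that the exponent in \cG{\beta} is optimal.

\begin{prop}
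\label{prop:half}
For each $\beta\in[\frac12,1)$ there are foliation data with $\A=\C$ and $N=1$, such that $F_t$ is norm-continuous and \cG{\beta} holds on every compact interval, but $\V^\beta$ is not dense in $L^2$.
Consequently:
\begin{enumerate}
\item for $\beta=\frac12$, the domain of $\D_\pm$ is not dense;
\item for $\beta>\frac12$, the data are admissible, although $\Dom\partial_t\cap\Dom D_\bullet$ is not dense.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\{e_k\}_{k\ge0}$ be an orthonormal basis, and put $Ee_k:=2^ke_k$.
The function $\varphi(t):=\sum_{k\ge1}2^{-k\beta}e^{i2^kt}e_k$ is bounded and H\"older continuous of order $\beta$.
Define invertible operators by $Y_t\xi:=\xi+\xi_0\varphi(t)$, and put $D_t:=(Y_tE^{-2\beta}Y_t^*)^{-1/(2\beta)}$.
Then $D_t$ is positive, and $D_t^{-1}$ is compact, uniformly bounded and norm-continuous.
So $F_t=(1+D_t^{-2})^{-\frac12}$ is norm-continuous. Moreover,
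\[
\|D_t^\beta\xi\|^2=\|E^\beta Y_t^{-1}\xi\|^2=|\xi_0|^2+\sum_{k\ge1}\big|2^{k\beta}\xi_k-e^{i2^kt}\xi_0\big|^2 .
\]
For $\xi\in\Dom D_s^\beta$, the vector $\xi':=Y_tY_s^{-1}\xi$ satisfies $\|D_t^\beta\xi'\|=\|D_s^\beta\xi\|$ and $\|\xi'-\xi\|\le C|t-s|^\beta|\xi_0|$.
This gives \cG{\beta}.

Let $u=\sum u_ke_k\in\V^\beta$.
Then $2^{k\beta}u_k-e^{i2^kt}u_0\to0$ and $\Theta^\beta u_k\to0$ in $L^2(\R)$.
The projection $1_{(2^{k-1},\infty)}(\Theta)$ maps $2^{k\beta}u_k$ to a null sequence, and it maps $e^{i2^kt}u_0$ to a sequence whose norms tend to $\|u_0\|$.
Hence $u_0=0$.
Statement 1) follows by applying this to $\chi u$ for cutoffs $\chi$, and 2) follows from $\V^1\subset\V^\beta$.
\end{proof}

The next example shows that the constant in \cL{} is optimal, even if the domain is fixed.
It also shows that in \cR{} the limit zero cannot be replaced by any fixed positive bound.

\begin{prop}
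\label{prop:two}
Let $N>0$ be a constant lapse, and let $\kappa\ge2N$.
There are foliation data over $\A=C^\infty(S^1)$, with a common domain $W$ and uniformly equivalent graph norms, such that $D_t\colon W\to\mH$ is strongly continuous, each $R_t(\lambda)$ has Lipschitz constant exactly $\kappa$, and the following hold.
\begin{enumerate}
\item If $\kappa=2N$, then $\epsilon(\mu)\le2N$ for all $\mu$, but no self-adjoint extension of \eqref{eq:product} from the smooth compactly supported functions has locally compact resolvent.
\item If $\kappa>2N$, then $\D_+$ defines a spectral triple with $[\D_+]\ne0$, although $[D_\bullet]=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mH=L^2(S^1,\C^2)$ and $\mathsf p=-i\partial_x$. For $c,k\ge1$ put
\[
S:=\mattwo{c}{0}{0}{-c^{-1}},\qquad K:=\mattwo{0}{k}{k}{0},\qquad U_t:=e^{itN\mathsf pK},\qquad
D_t:=U_t\,\mathsf pS\,U_t^*,\qquad\pi_t(a):=U_taU_t^* .
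\]
The common domain is $H^1(S^1,\C^2)$.
On the eigenspaces of $K$, the operator $\pi_t(a)$ is multiplication by $a(x\pm Nkt)$.
On the $n$-th Fourier mode, $\partial_tR_t(\lambda)$ has norm
\[
\frac{Nk\,(c+c^{-1})\,n^2}{|cn+i\lambda|\,|c^{-1}n-i\lambda|}.
\]
So the Lipschitz constant is $\kappa=Nk(c+c^{-1})$ for every $\lambda$, and we have foliation data.
Conjugation by $U_\bullet$ turns $\pi_t(a)$ into $a$, and it turns the upper right entry of $\D_+$ into
\[
i\big(N^{-1}\partial_t+\mathsf pM\big),\qquad M:=S+iK,\qquad\det M=k^2-1,\qquad\operatorname{tr}M=c-c^{-1}.
\]

\begin{enumerate}
\item
Take $c=k=1$.
Then $P_t(\mu)$ does not depend on $t$, it commutes with $U_t$, and $\|(U_t-U_s)P_t(\mu)\|\le N\mu|t-s|$. This gives $\epsilon(\mu)\le2N$.
Choose $0\ne e\in\ker M$ and $0\ne\chi\in C_c^\infty(\R)$.
The functions $\big(0,U_t\chi(t)e^{inx}e\big)$ are mutually orthogonal, and they have the same norm, the same graph norm and the same support in $t$.
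This rules out a locally compact resolvent.

\item
For $c,k>1$, the ratio $\kappa/N$ takes every value in $(2,\infty)$.
Both eigenvalues of $M$ now have positive real part, so $N^{-1}\partial_t+\mathsf pM$ is elliptic with constant coefficients.
Hence $\D_+$ is self-adjoint on the first Sobolev space of $\R\times S^1$, and it defines a spectral triple.
Ellipticity persists along the segment from $M$ to the identity.
So $[\D_+]$ is twice the class of the Cauchy--Riemann operator, which generates $KK(C_0(\R\times S^1),\C)\simeq\Z$.
On the other hand, $U_\bullet$ identifies $D_\bullet$ with the constant family $c\,\mathsf p\oplus(-c^{-1}\mathsf p)$, whose class is zero.
\qedhere
\end{enumerate}
\end{proof}

\section{Lorentzian product triples}
\label{sec:Lorentz}

Put $T:=-iN^{-\frac12}\partial_tN^{-\frac12}$ on $\E_c:=N^{\frac12}\V^1_c$.
Following \cite[Definition 5.1]{Dun18}, the Lorentzian product operator $\D_L$ is the closure of the operator on $\E_c^{\oplus2}$ determined by
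\[
i\mJ\D_L=(T+D_\bullet)\oplus(T-D_\bullet).
\]
Let $\E:=\Dom\D_L\cap\mJ\Dom\D_L$, with the combined graph norm.
The operator $i\D_L$ defines a \emph{Lorentz-type spectral triple} (\cite{Dun16}, \cite[Definition 5.4]{Dun18}) if $i\mJ\D_L$ is essentially self-adjoint on $\E$, each $\pi(b)$ preserves $\E$ and has bounded commutator with $\D_L$, and each $\pi(b)\colon\E\to(L^2)^{\oplus2}$ is compact.

We write $\ell_I(\lambda)$ for the Lipschitz constant of $R_t(\lambda)$ on $I$.
The hypotheses of \cite[Theorem 5.6]{Dun18} imply $\ell_I(\lambda)=O(\lambda^{-1})$, so the following theorem extends that result.
Its proof is a Friedrichs mollifier argument.

\begin{thm}
\label{thm:Lorentz}
Consider foliation data such that $\liminf_{\lambda\to\infty}\lambda\,\ell_I(\lambda)<\infty$ for every compact interval $I$.
Then $\big(\A\odot C_c^\infty(\R),L^2(\R,\mH)^{\oplus2},i\D_L,\mJ\big)$ is a Lorentz-type spectral triple.
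\end{thm}
\begin{proof}
The resolvent $R(\lambda)$ maps $H^1_c(\R,\mH)$ into $\V^1_c$. With \eqref{eq:interp}, this shows that $\E_c$ is a core for $D_\bullet$.
We claim that $T+yD_\bullet$ is essentially self-adjoint on $\E_c$ for each $y\in\R$.
Let $u$ lie in the domain of the adjoint.
Using the cutoffs $\chi_n$ from the proof of Theorem \ref{thm:main}, we may assume that $u$ has compact support, and we then freeze the data outside a larger interval $I$.
Put $w:=N^{-\frac12}u$ and $X:=-i\partial_t+yN^{\frac12}D_\bullet N^{\frac12}$.
There is $g\in L^2$ with $\la Xv|w\ra=\la v|g\ra$ for all $v\in\V^1$.

Let $G:=i\lambda R(\lambda)$, where $\lambda\to\infty$ along a sequence on which $\lambda\,\ell_I(\lambda)$ is bounded.
The commutators $[\partial_t,G]$ are uniformly bounded.
So are the commutators $[N^{\frac12}D_\bullet N^{\frac12},G]$, because $N^{\frac12}D_\bullet N^{\frac12}-ND_\bullet$ is bounded and $[N,G]D_\bullet=G[D_\bullet,N]R(\lambda)D_\bullet$.
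The same holds for $G^*$.

For $v\in H^1(\R,\mH)$ we have $G^*v\in\V^1$, and for fixed $\lambda$ we get $\la-i\partial_tv|Gw\ra=\la XG^*v|w\ra+O(\|v\|)=O(\|v\|)$.
Hence $Gw\in\V^1_c$.
For $v\in\V^1$ we then have
\[
\la v|XGw\ra=\la G^*v|g\ra-\la[X,G^*]v|w\ra,
\]
so $XGw$ is bounded uniformly in $\lambda$.
Since $Gw\to w$, and the graph of a closed operator is weakly closed, $u$ lies in the domain of the closure. This proves the claim.

Taking sums and differences of the cases $y=\pm1$, we see that $\E$ embeds continuously in $(\Dom\overline T\cap\Dom D_\bullet)^{\oplus2}$.
So $\chi N^{-\frac12}\colon\E\to(\V^1)^{\oplus2}$ is bounded for every cutoff $\chi$, and compactness follows from Lemma \ref{lem:compact}.
Finally, $\pi(b)$ preserves $\E_c$ and has bounded commutators with $T$ and $D_\bullet$, so it preserves $\E$ and has bounded commutator with $\D_L$.
\end{proof}

The rate $\lambda^{-1}$ cannot be improved.
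The following family is admissible by Proposition \ref{prop:examples}, so it has a product spectral triple whose Lorentzian counterpart is not Krein-self-adjoint.

\begin{prop}
\label{prop:Lorentz_sharp}
Let $h\colon[1,\infty)\to[1,\infty)$ tend to infinity, however slowly.
There are foliation data with $\A=\C$, $N=1$ and a common domain $W$, such that $D_t\colon W\to\mH$ is norm-continuous and $\lambda\,\ell_\R(\lambda)\le Ch(\lambda)$ for $\lambda\ge1$, but $i\mJ\D_L$ is not self-adjoint.
\end{prop}
\begin{proof}
Let $\{e_n\}_{n\ge1}$ be an orthonormal basis, and put $Ee_n:=E_ne_n$ for an increasing sequence $E_n$ to be chosen.
Fix a real function $g\in C_c^\infty(-2,-1)$ with integral $\frac\pi2$.
For $t\in I_n:=(-2^{1-n},-2^{-n})$ put
\[
B_t:=i\,2^ng(2^nt)\big(|e_{n+1}\ra\la e_n|-|e_n\ra\la e_{n+1}|\big),
\]
and put $B_t:=0$ for all other $t$.
Define $V_t:=e^{-itE}B_te^{itE}$ and $D_t:=E+V_t$.
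We choose $E_n\ge4^n(1+\|g\|_\infty)$ so large that $h(\lambda)\ge2^n$ for all $\lambda\ge2^{-n}E_n$.

With $R^0:=(E+i\lambda)^{-1}$, we have $\|V_tR^0\|\le2^{-n}$ on $I_n$.
So $D_t\colon\Dom E\to\mH$ is norm-continuous, also at $t=0$.
On $I_n$, the derivative $\partial_tV_t$ has only the entries $(n,n+1)$ and $(n+1,n)$, which are of size at most $C2^nE_{n+1}$. Hence
\[
\lambda\|\partial_tR_t(\lambda)\|\le4\lambda\|R^0(\partial_tV_t)R^0\|\le C2^n\min(1,\lambda/E_n)\le Ch(\lambda).
\]

Let $\phi$ solve $\phi'=-iB_t\phi$ for $t<0$, with $\phi(t)=e_1$ for $t\le-1$.
During $I_n$ it rotates from $e_n$ to $e_{n+1}$, so it is a unit vector which tends weakly to zero as $t\uparrow0$.
Put $u(t):=e^te^{-itE}\phi(t)$ for $t<0$, and $u(t):=0$ for $t\ge0$.
Then $u\in L^2$, and $(-i\partial_t+D_t)u=-iu$ for $t<0$.
Every $v\in\E_c$ is continuous, so $\la v(t)|u(t)\ra\to0$ as $t\uparrow0$, and integration by parts produces no boundary term.
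Thus $-i$ is an eigenvalue of $(T+D_\bullet)^*$.
\end{proof}

\end{document}
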